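\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global existence for compressible nematic liquid crystal flows with large oscillations and vacuum\\ in 3D bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhong proved that the compressible nematic liquid crystal system in a three-dimensional bounded domain, with slip and Neumann boundary conditions, has a unique global strong solution when the initial energy is small. The density may vanish and have large oscillations. We give a short proof of this theorem. The momentum equation is tested with a modified material derivative that preserves tangency to the boundary, so no surface integral has to be estimated. Two differential inequalities, neither of which needs smallness, bound the derivatives of the solution, and interpolation with the energy closes the argument.
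\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a fluid, while its elongated molecules keep a common local direction. Ericksen \cite{E} and Leslie \cite{Le} described the interaction of these two effects, and Lin \cite{Lin} proposed a simplified model. Its compressible version in a bounded domain $\Omega\subset\mathbb R^3$ reads
\begin{align}
\rho_t+\divv(\rho u)&=0,\label{mass}\\
\rho u_t+\rho u\cdot\nabla u+\nabla P&=\mathcal Lu-\Delta d\cdot\nabla d,\label{mom}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{dir}
\end{align}
The unknowns are the density $\rho\ge0$, the velocity $u\in\mathbb R^3$ and the director $d\in\mathbb S^2$. The pressure is $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\divv$ with $\mu>0$ and $2\mu+3\lambda\ge0$. With $n$ the outer unit normal, we prescribe
\begin{gather}
(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0),\label{ic}\\
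u\cdot n=0,\quad \curl u\times n=0,\quad \partial_nd=0\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

Huang, Wang and Wen \cite{HWW} constructed local strong solutions under a compatibility condition on the data. For the Navier--Stokes equations, the global theory for small energy goes back to Hoff \cite{Ho}. Huang, Li and Xin \cite{HLX} treated vacuum in $\mathbb R^3$, and Cai and Li \cite{CL} treated bounded domains with slip. The corresponding theorems for \eqref{mass}--\eqref{dir} are due to Li, Xu and Zhang \cite{LXZ} in $\mathbb R^3$ and to Liu and Zhong \cite{LZ} in bounded domains. The last result was recently used by Xiao \cite{X} to prove exponential stability.

In \cite{CL,LZ}, and still in the recent Navier--Stokes paper \cite{XZ}, much of the work goes into surface integrals, which appear because the acceleration is not tangent to $\partial\Omega$. The proof in \cite{LZ} also carries the smallness of the energy through several time-weighted estimates, by the piecewise method of Yu and Zhao \cite{YZ}. Our purpose is to prove the theorem of Liu and Zhong without either of these steps.

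We write $\int$ for the integral over $\Omega$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\dot f=D_tf\triangleq f_t+u\cdot\nabla f$. Put $\nu\triangleq2\mu+\lambda>0$, $\bar\rho\triangleq|\Omega|^{-1}\int\rho_0$, $\bar P\triangleq P(\bar\rho)$, and
\begin{gather*}
V\triangleq\{v\in H^1(\Omega;\mathbb R^3): v\cdot n=0\text{ on }\partial\Omega\},\qquad
E_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+\frac12|\nabla d_0|^2+G(\rho_0)\Big),\\
G(\rho)\triangleq\rho\int_{\bar\rho}^\rho\frac{P(s)-\bar P}{s^2}\,ds
=\frac a{\gamma-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big).
\end{gather*}
A \emph{global strong solution} satisfies \eqref{mass}--\eqref{dir} and \eqref{bc} almost everywhere, has $\rho\ge0$ and $|d|=1$, has the regularity
\begin{equation}\label{class}
\begin{cases}
(\rho,P)\in C([0,T];W^{1,q}),\\
\nabla u\in C([\tau,T];H^1)\cap L^2(\tau,T;W^{1,q}),\\
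u_t\in L^2(\tau,T;H^1),\quad \sqrt\rho\,u_t\in L^\infty(\tau,T;L^2),\\
\nabla d\in C([\tau,T];H^2)\cap L^2(\tau,T;H^3),\\
d_t\in C([0,T];L^2)\cap L^2(\tau,T;H^2)
\end{cases}
\end{equation}
for all $0<\tau<T<\infty$, and takes its initial data in the sense that
\begin{equation}\label{trace}
(u,\nabla d)\in L^\infty(0,T;H^1),\qquad
(\rho,\rho u,d)(t)\to(\rho_0,\rho_0u_0,d_0)\ \text{ in }L^2\text{ as }t\to0.
\end{equation}

\begin{theorem}[Liu--Zhong]\label{thm}
Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain, and let $M_1,M_2,\hat\rho>0$. There is $\varepsilon>0$, depending only on $\mu,\lambda,\gamma,a,\hat\rho,\Omega,M_1,M_2$, with the following property. Suppose that $q\in(3,6)$ and
\begin{gather*}
\rho_0\in W^{1,q},\quad 0\le\rho_0\le\hat\rho,\quad \bar\rho+1\le\hat\rho,\qquad
u_0\in V,\quad \|\nabla u_0\|_2^2\le M_1,\\
d_0\in H^2,\quad |d_0|=1,\quad \partial_nd_0|_{\partial\Omega}=0,\quad \|\Delta d_0\|_2^2\le M_2,\qquad E_0\le\varepsilon.
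\end{gather*}
Then \eqref{mass}--\eqref{bc} has a unique global strong solution, and $0\le\rho\le2\hat\rho$ in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LZ}. Two further hypotheses listed there, that $P(\rho_0)\in W^{1,q}$ and that $\partial\Omega$ has finitely many components, hold automatically. A third, $\curl u_0\times n=0$, is not needed. Condition \eqref{trace} spells out the behavior at $t=0$ that is implicit in \cite{LZ}, where the bound in \eqref{trace} is expressed by the quantity $A_2$.
\end{remark}

\begin{remark}
The second line of \eqref{class} is printed in \cite{LZ} with $\nabla u\in L^2(\tau,T;W^{2,q})$. This has to be read as $u\in L^2(\tau,T;W^{2,q})$. Remark \ref{misprint} shows that the printed inclusion fails for some admissible data.
\end{remark}

The proof rests on two observations. The first concerns the boundary. Extend $n$ smoothly to $\overline\Omega$, so that $\dot n=u\cdot\nabla n$, and set
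\begin{equation}\label{D}
\D\phi\triangleq\dot\phi+(\dot n\cdot\phi)\,n.
\end{equation}
On $\partial\Omega$ this is the covariant derivative along the flow, and it maps tangent fields to tangent fields. Hence $\D\phi$ is an admissible test function for the momentum equation whenever $\phi$ is. This gives one identity, \eqref{key}, with no boundary term. Both of Hoff's estimates follow from it, with the pressure and the elastic stress treated together.

The second observation is that these estimates only have to give bounds. If $\rho$ and $Y=\|\nabla u\|_2^2+\|\Delta d\|_2^2$ are bounded, their error terms have a common pointwise majorant, and they take the form
\[
\Phi'+\tfrac12Z\le C,\qquad \widetilde Z'+c\|\D u\|_{H^1}^2\le CZ^{3/2}.
\]
Here $\Phi$ is comparable to $Y$ up to lower-order terms, and $\widetilde Z$ is comparable to $Z=1+\|\sqrt\rho\,\D u\|_2^2+\|\nabla d_t\|_2^2$. The first inequality keeps $Y$ from growing quickly. The second, interpolated with the energy, makes $Y$ small after a short time. The effective viscous flux is then small as well, and this bounds the density. The threshold $\varepsilon$ is chosen only in this last step.

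Several ingredients are borrowed. The estimates of the material derivative and the use of the effective viscous flux follow the scheme of \cite{Ho,HLX}. Cai and Li \cite{CL} noticed that a quadratic correction makes $\dot u$ tangent, and derived Poincar\'e and div--curl inequalities for $\dot u$ from this. For inhomogeneous Dirichlet data, a corrected material derivative serves as a test function in \cite{BFM}. The splitting \eqref{split} is that of Sun, Wang and Zhang \cite{SWZ}, and the argument along particle paths is Zlotnik's \cite{Z}. The use of time weights for existence and uniqueness without a compatibility condition follows \cite{Li,GLLZ}. We use no result proved in \cite{LZ}. The only nonlinear result we quote is the local existence theorem of \cite{HWW}, for positive densities.

Section \ref{s2} lists the quoted results and proves the identity \eqref{key}. Section \ref{s3} contains the \textit{a priori} estimates, and Section \ref{s4} completes the proof of Theorem \ref{thm}.

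\section{Preliminaries}\label{s2}

From now on $\Omega$ and $q$ are as in Theorem \ref{thm}. We call a solution of \eqref{mass}--\eqref{bc} \emph{regular} on $[0,T]$ if $\min\rho>0$, $|d|=1$, and
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\qquad u\in C([0,T];H^2)\cap L^2(0,T;W^{2,q})\cap H^1(0,T;H^1),\\
d\in C([0,T];H^3)\cap L^2(0,T;H^4)\cap H^1(0,T;H^2).
\end{gather*}
The equations then give $(\rho_t,u_t,d_t)\in C([0,T];L^q\times L^2\times H^1)$. The next lemma is \cite[Theorem 1.2]{HWW} for a positive density. In that case the compatibility condition is automatic, and positivity persists by Lemma \ref{transport}.

\begin{lemma}\label{local}
Let $\rho_0\in W^{1,q}$ with $\min\rho_0>0$, and let $u_0\in H^2$ and $d_0\in H^3$ satisfy \eqref{bc} and $|d_0|=1$. Then there is a unique regular solution on some interval $[0,T_0]$, $T_0>0$.
\end{lemma}

We need four linear elliptic facts. For (i) see \cite{W}. For (ii) and (iii) see \cite{ADN} and \cite[Lemma 2.4]{CL}; the usual lower-order term in (ii) is removed by (i). Part (iv) is the logarithmic inequality \cite[Lemma 2.7]{CL} for the field $\nabla\psi$, combined with (iii).

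\begin{lemma}\label{ell}
Let $2\le p\le6$ and let $k\ge0$ be an integer.
\begin{enumerate}
\item[\rm(i)] If $v\in V$, then $\|v\|_{H^1}\le C(\|\divv v\|_2+\|\curl v\|_2)$.
\item[\rm(ii)] For $f\in W^{k,p}$, the problem $\mathcal Lv=f$ with $v\cdot n=0$ and $\curl v\times n=0$ on $\partial\Omega$ has a unique weak solution $v\in V$, and $\|v\|_{W^{k+2,p}}\le C\|f\|_{W^{k,p}}$.
\item[\rm(iii)] If $\psi\in H^2$ and $\partial_n\psi=0$ on $\partial\Omega$, then $\|\nabla\psi\|_{W^{k+1,p}}\le C\|\Delta\psi\|_{W^{k,p}}$.
\item[\rm(iv)] For such $\psi$, also $\|\nabla^2\psi\|_\infty\le C(1+\|\Delta\psi\|_\infty)\ln(e+\|\Delta\psi\|_{W^{1,q}})$.
\end{enumerate}
\end{lemma}

Expansion in the eigenfunctions of the problem in (ii) shows that smooth fields satisfying both slip conditions are dense in $V$. The following facts about the linear continuity equation come from the method of characteristics; compare \cite[Section 2]{CCK}.

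\begin{lemma}\label{transport}
Let $u\in L^1(0,T;W^{2,q}\cap V)$ and $\rho_0\in W^{1,q}$. Then \eqref{mass} has a unique bounded weak solution with initial value $\rho_0$. It lies in $C([0,T];W^{1,q})$, obeys $D_t\rho=-\rho\divv u$ along every particle path, and satisfies
\[
\frac d{dt}\|\nabla\rho\|_q\le C\big(\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla^2u\|_q\big).
\]
\end{lemma}

We also use the Gagliardo--Nirenberg inequalities \cite{N}
\begin{equation}\label{GN}
\|v\|_\infty\le C\|v\|_6^{1/2}\|v\|_{W^{1,6}}^{1/2},\qquad
\|v\|_\infty\le C\|v\|_2^{1/7}\|v\|_{W^{1,4}}^{6/7},
\end{equation}
and, on compact time intervals, the Lions--Magenes embeddings \cite[Chapter 1]{LM}
\begin{equation}\label{LM}
L^2(V)\cap H^1(V')\subset C(L^2),\qquad L^2(H^{k+1})\cap H^1(H^{k-1})\subset C(H^k)\quad(k\ge1).
\end{equation}
In the first of these spaces, $\frac d{dt}\|v\|_2^2=2\langle v_t,v\rangle$.

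We now rewrite the momentum equation. Let $(\nabla u)_{ij}=\partial_ju^i$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and define
\begin{gather*}
\A X\triangleq\nu(\tr X)\mathbb I+\mu(X-X^{\top}),\qquad
\Pi\triangleq\Big(P-\bar P-\frac12|\nabla d|^2\Big)\mathbb I+\nabla d\odot\nabla d,\\
S\triangleq\A\nabla u-\Pi.
\end{gather*}
The map $\A$ is symmetric, and $\A\nabla v:\nabla v=\nu(\divv v)^2+\mu|\curl v|^2$. Thus Lemma \ref{ell}(i) gives
\begin{equation}\label{coer}
\int\A\nabla v:\nabla v\ge c\|v\|_{H^1}^2\qquad(v\in V).
\end{equation}
Equation \eqref{mom} says that $\rho\dot u=\divv S$. Since $(\nabla u-\nabla u^\top)n=\curl u\times n$, the conditions \eqref{bc} make $Sn$ parallel to $n$ on $\partial\Omega$. Therefore
\begin{equation}\label{weak}
\int\big(\rho\dot u\cdot\phi+S:\nabla\phi\big)=0\qquad(\phi\in V).
\end{equation}

\begin{lemma}\label{keylemma}
Consider a regular solution. Let $\phi$ be either $u$ or a smooth time-independent field in $V$. Then, for almost every $t$, we have $\D\phi\in V$ and
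\begin{gather}
\nabla\D\phi=D_t\nabla\phi+R\phi,\qquad |R\phi|\le C(|u|+|\nabla u|)(|\phi|+|\nabla\phi|),\label{comm}\\
-\int S:D_t\nabla\phi=\int\big(\rho\dot u\cdot\D\phi+S:R\phi\big),\label{key}
\end{gather}
where $R\phi\triangleq\nabla\phi\,\nabla u+\nabla((\dot n\cdot\phi)n)$ and $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Since $u,\phi\in H^2$ and $\phi_t\in H^1$, we have $\D\phi\in H^1$. On $\partial\Omega$,
\[
\D\phi\cdot n=(\partial_t+u\cdot\nabla)(\phi\cdot n)=0,
\]
because $\phi\cdot n$ vanishes there and $u$ is tangent. The product rule gives \eqref{comm}, and \eqref{key} is \eqref{weak} with the test function $\D\phi$.
\end{proof}

\section{\textit{A priori} estimates}\label{s3}

Fix $N>0$. In this section $(\rho,u,d)$ is a regular solution on $[0,T]$, and
\[
Y(t)\triangleq\|\nabla u\|_2^2+\|\Delta d\|_2^2,\qquad \sigma(t)\triangleq\min\{1,t\}.
\]
We assume that the data satisfy
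\begin{equation}\label{data}
\rho_0\le\hat\rho,\qquad \bar\rho+\tfrac12\le\hat\rho,\qquad Y(0)\le N,\qquad E_0\le1.
\end{equation}

\subsection{Lower-order estimates}

Define
\[
J(v;\Pi)\triangleq\int\Big(\frac12\A\nabla v-\Pi\Big):\nabla v,\qquad
\Phi(t)\triangleq J(u;\Pi)+\frac12\|\Delta d\|_2^2.
\]
By \eqref{coer} there is $\Lambda=\Lambda(\mu,\lambda,\Omega)\ge1$ such that
\begin{equation}\label{PhiY}
\Lambda^{-1}Y-\Lambda\|\Pi\|_2^2\le\Phi\le\Lambda Y+\Lambda\|\Pi\|_2^2.
\end{equation}
Set $K\triangleq\Lambda^2N+1$. In this subsection the positive constants $c$ and $C$ depend only on $\mu,\lambda,\gamma,a,\hat\rho,\Omega,N$, and $I$ stands for any subinterval of $[0,T]$ of length at most one. Our goal is the following statement.

\begin{proposition}\label{prop}
There is $\varepsilon_0\in(0,1]$, depending only on $\mu,\lambda,\gamma,a,\hat\rho,\Omega,N$, such that if $E_0\le\varepsilon_0$ and
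\begin{equation}\label{boot}
\rho\le2\hat\rho,\qquad Y\le2K\qquad\text{on }[0,T],
\end{equation}
then $\rho\le\frac32\hat\rho$ and $Y\le K$ on $[0,T]$.
\end{proposition}

Lemmas \ref{energy}--\ref{second} assume \eqref{data} and \eqref{boot}, and no further restriction on $E_0$.

\begin{lemma}\label{energy}
On $[0,T]$ we have $\|\sqrt\rho\,u\|_2^2+\|\nabla d\|_2^2+\|P-\bar P\|_2^2\le CE_0$ and $\|\Pi\|_2^2\le CE_0^{1/2}$.
\end{lemma}

\begin{proof}
Multiply \eqref{mass}, \eqref{mom} and \eqref{dir} by $G'(\rho)$, $u$ and $-\Delta d$, respectively. Since $\rho G'-G=P-\bar P$ and $d\cdot\Delta d=-|\nabla d|^2$, the sum gives
\[
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac12|\nabla d|^2+G(\rho)\Big)
=-\int\A\nabla u:\nabla u-\big\|\Delta d+|\nabla d|^2d\big\|_2^2\le0.
\]
From $G'(\rho)=\int_{\bar\rho}^\rho P'(s)s^{-1}ds$ we get $|P-\bar P|\le2\hat\rho|G'|$ on $[0,2\hat\rho]$. Integrating $2P'(P-\bar P)$ from $\bar\rho$ then yields $(P-\bar P)^2\le4\hat\rho P'(2\hat\rho)G$, with a constant independent of $\bar\rho$. Finally, $\|\nabla d\|_4^4\le\|\nabla d\|_2\|\nabla d\|_6^3\le CE_0^{1/2}$ by \eqref{boot} and Lemma \ref{ell}(iii).
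\end{proof}

We next bound all the nonlinear terms at once. Write
\begin{gather*}
w\triangleq\D u=\dot u+b,\qquad b\triangleq(\dot n\cdot u)n,\\
f\triangleq\rho\dot u+\Delta d\cdot\nabla d,\qquad h\triangleq|\nabla d|^2d-u\cdot\nabla d,
\end{gather*}
so that $\mathcal Lu=f+\nabla P$ and $d_t=\Delta d+h$. Let $\psi$ solve $\nu\Delta\psi=P-|\Omega|^{-1}\int P$ with $\partial_n\psi=0$. The field $\nabla\psi$ satisfies both slip conditions, and $\mathcal L\nabla\psi=\nabla P$. By Lemma \ref{ell}, for $2\le p\le6$,
\begin{equation}\label{split}
\|u-\nabla\psi\|_{W^{2,p}}\le C(p)\|f\|_p,\qquad \|\nabla\psi\|_{W^{1,6}}\le C.
\end{equation}
Introduce the pointwise majorants
\[
U\triangleq1+|u|+|\nabla d|,\qquad Q\triangleq U^2+|\nabla u|+|\nabla^2d|,\qquad
g\triangleq Q^2+U\big(\rho|w|+|\nabla d_t|\big).
\]
Note that $1\le U\le U^2\le Q$, that $b$ is quadratic in $u$ with smooth coefficients, and that $\dot P=-\gamma P\divv u$. The product rule therefore gives
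\begin{equation}\label{point}
\begin{gathered}
|b|\le CU^2,\qquad |S|+|\Pi|+|d_t|\le CQ,\qquad |\nabla h|+|u_t-w|+|f-\rho w|\le CUQ,\\
|Ru|+|\dot\Pi|+\rho U|\dot u|+\rho|\dot b|\le Cg,\qquad |h_t|\le C(U|w|+g).
\end{gathered}
\end{equation}

\begin{lemma}\label{major}
Let $Z\triangleq1+\|\sqrt\rho\,w\|_2^2+\|\nabla d_t\|_2^2$. Then
\begin{gather*}
\|U\|_6+\|Q\|_2\le C,\qquad \|U\|_\infty\le CZ^{1/4},\\
\|Q\|_6+\|\nabla d\|_{H^2}+\|f\|_2\le CZ^{1/2},\qquad \|g\|_2\le CZ^{3/4}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{boot} and Lemma \ref{ell}. Put $m=1+\|u\|_{W^{1,6}}+\|\nabla d\|_{H^2}$. By \eqref{GN}, $\|U\|_\infty\le Cm^{1/2}$, so $\|Q\|_6\le Cm$ and $\|UQ\|_2\le Cm^{1/2}$. Now \eqref{split}, Lemma \ref{ell}(iii) and \eqref{point} give
\[
m\le C\big(1+\|f\|_2+\|\nabla d_t\|_2+\|\nabla h\|_2\big)\le CZ^{1/2}+Cm^{1/2}.
\]
Hence $m\le CZ^{1/2}$, which proves the second and third bounds. For the last one, use in addition $\|Q^2\|_2\le\|Q\|_2^{1/2}\|Q\|_6^{3/2}$.
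\end{proof}

\begin{lemma}\label{first}
We have $\Phi'+\frac12Z\le C$. In particular, $\int_IZ\,dt\le C$.
\end{lemma}

\begin{proof}
The integrand $\eta$ of $J(u;\Pi)$ satisfies $|\eta|\le CQ^2$ and $\dot\eta=S:D_t\nabla u-\dot\Pi:\nabla u$. Moreover,
\[
\frac d{dt}\int\eta=\int(\dot\eta+\eta\divv u),\qquad
\frac12\frac d{dt}\|\Delta d\|_2^2=-\int\nabla(d_t-h):\nabla d_t.
\]
Apply \eqref{key} with $\phi=u$, then \eqref{point} and Lemma \ref{major}:
\begin{align*}
\Phi'+Z-1&=\int\big(\rho b\cdot w-S:Ru-\dot\Pi:\nabla u+\eta\divv u+\nabla h:\nabla d_t\big)\\
&\le C\int Qg\le CZ^{3/4}.
\end{align*}
Young's inequality gives the first claim. The second follows because $|\Phi|\le C$ by \eqref{PhiY}.
\end{proof}

\begin{lemma}\label{second}
We have $\sigma Z\le C$ on $[0,T]$, and
\begin{equation}\label{sec}
\int_I\sigma\big(\|w\|_{H^1}^2+\|\Delta d_t\|_2^2+\|f\|_6^2\big)dt\le C,\qquad
\int_I\|f\|_p\,dt\le C(p)\quad(2\le p<6).
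\end{equation}
\end{lemma}

\begin{proof}
1. Let $\phi\in V$ be smooth and independent of $t$. Since $S\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, we may differentiate \eqref{weak} in time. Using \eqref{key}, we find
\begin{align*}
\frac d{dt}\int\rho\dot u\cdot\phi
&=-\int(\dot S+S\divv u):\nabla\phi-\int S:D_t\nabla\phi\\
&=-\int(\dot S+S\divv u):\nabla\phi+\int\big(\rho\dot u\cdot\D\phi+S:R\phi\big).
\end{align*}
By \eqref{comm}, $\dot S=\A\nabla w-\A Ru-\dot\Pi$. Adding $\frac d{dt}\int\rho b\cdot\phi=\int\rho(\dot b\cdot\phi+b\cdot\dot\phi)$, we obtain
\begin{equation}\label{weq}
\begin{aligned}
\frac d{dt}\int\rho w\cdot\phi+\int\A\nabla w:\nabla\phi
={}&\int\rho\big(w\cdot(u\cdot\nabla\phi)+(\dot u\cdot n)(\dot n\cdot\phi)+\dot b\cdot\phi\big)\\
&+\int\big(S:R\phi+(\A Ru+\dot\Pi-S\divv u):\nabla\phi\big).
\end{aligned}
\end{equation}
By \eqref{comm} and \eqref{point}, each integrand on the right is bounded by $Cg(|\phi|+|\nabla\phi|)$. The right side is thus at most $CZ^{3/4}\|\phi\|_{H^1}$ in absolute value. By density, \eqref{weq} holds as an identity in $L^2(0,T;V')$, and
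\begin{equation}\label{dual}
\|(\rho w)_t\|_{V'}\le C\big(\|w\|_{H^1}+Z^{3/4}\big).
\end{equation}
For a regular solution, $w\in L^2(0,T;V)$, $\rho_t\in C([0,T];L^q)$, and multiplication by $\rho^{\pm1/2}$ is bounded on $V$ and on $V'$. So \eqref{LM} applies to $\sqrt\rho\,w=\rho^{-1/2}(\rho w)$ and gives
\[
\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2=\langle(\rho w)_t,w\rangle-\frac12\int\rho_t|w|^2
=\langle(\rho w)_t,w\rangle-\int\rho w\cdot(u\cdot\nabla w).
\]
Evaluate $\langle(\rho w)_t,w\rangle$ by \eqref{weq}. The last integral cancels, and \eqref{coer} and Young's inequality yield
\begin{equation}\label{west}
\frac d{dt}\|\sqrt\rho\,w\|_2^2+c\|w\|_{H^1}^2\le CZ^{3/2}.
\end{equation}

2. Multiply $d_{tt}=\Delta d_t+h_t$ by $-\Delta d_t$. Since $\|Uw\|_2\le\|U\|_6\|w\|_3$, we get from \eqref{point}
\[
\frac d{dt}\|\nabla d_t\|_2^2+\|\Delta d_t\|_2^2\le\|h_t\|_2^2\le C\|w\|_{H^1}^2+CZ^{3/2}.
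\]
Add a small multiple $\kappa$ of this to \eqref{west}. The function $\widetilde Z\triangleq1+\|\sqrt\rho\,w\|_2^2+\kappa\|\nabla d_t\|_2^2$ is comparable to $Z$, and
\[
\widetilde Z'+c\big(\|w\|_{H^1}^2+\|\Delta d_t\|_2^2\big)\le CZ^{3/2}\le CZ\widetilde Z.
\]
Given $I=[t_0,t_1]$, put $s=\max\{0,t_0-1\}$. Then $t-s\ge\sigma(t)$ on $I$, and $\int_s^{t_1}Z\,dt\le C$ by Lemma \ref{first}. Multiplying by $t-s$ and applying Gronwall's inequality on $[s,t_1]$, we obtain
\[
\sup_I\sigma Z+\int_I\sigma\big(\|w\|_{H^1}^2+\|\Delta d_t\|_2^2\big)dt\le C.
\]

3. By \eqref{point} and Lemma \ref{major}, $\|f\|_6\le C(\|w\|_{H^1}+Z^{3/4})$. As $\sigma Z^{3/2}\le CZ$, the first part of \eqref{sec} follows. Also $\|f\|_2\le C\sigma^{-1/2}$. With $\theta=\frac32-\frac3p\in[0,1)$, we conclude that
\[
\|f\|_p\le\|f\|_2^{1-\theta}\|f\|_6^\theta\le C\sigma^{-1/2}\big(\sigma\|f\|_6^2\big)^{\theta/2}
\le C\big(\sigma^{-1/(2-\theta)}+\sigma\|f\|_6^2\big).
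\]
Since $1/(2-\theta)<1$, this proves the second part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
1. Lemma \ref{first} gives $\Phi(t)\le\Phi(0)+Ct$. By \eqref{PhiY} and Lemma \ref{energy},
\begin{equation}\label{early}
Y(t)\le\Lambda^2N+C\varepsilon_0^{1/2}+Ct.
\end{equation}
On the other hand, \eqref{weak} with $\phi=u$ and an integration by parts give, respectively,
\[
\|\nabla u\|_2^2\le C\|\sqrt\rho\,u\|_2\|\sqrt\rho\,\dot u\|_2+C\|\Pi\|_2^2,\qquad
\|\Delta d\|_2^2\le\|\nabla d\|_2\|\nabla\Delta d\|_2.
\]
Hence, by Lemmas \ref{energy}, \ref{major} and \ref{second},
\begin{equation}\label{late}
Y\le C(\varepsilon_0Z)^{1/2}\le C(\varepsilon_0/\sigma)^{1/2}.
\end{equation}
Use \eqref{early} for $t\le\varepsilon_0^{1/2}$ and \eqref{late} for $t\ge\varepsilon_0^{1/2}$. This gives $Y\le\Lambda^2N+C\varepsilon_0^{1/4}\le K$ when $\varepsilon_0$ is small.

2. Let $F\triangleq\nu\divv u-(P-\bar P)$ be the effective viscous flux. By \eqref{late} and Lemma \ref{energy}, $\|F\|_2\le C(\varepsilon_0/\sigma)^{1/4}$. Since $\nabla F=\nu\nabla\divv(u-\nabla\psi)$, \eqref{boot} and \eqref{split} give $\|F\|_{W^{1,4}}\le C(1+\|f\|_4)$. By \eqref{GN}, H\"older's inequality and \eqref{sec},
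\[
\int_I\|F\|_\infty\,dt\le C\Big(\int_I\|F\|_2\,dt\Big)^{1/7}\Big(\int_I\|F\|_{W^{1,4}}\,dt\Big)^{6/7}\le C\varepsilon_0^{1/28}.
\]
Along a particle path we have $\nu D_t\ln\rho=-F-(P-\bar P)$. Suppose that $\rho>\hat\rho$ on this path at time $t_2$, and let $t_1$ be the last earlier time at which $\rho=\hat\rho$. On $[t_1,t_2]$ we have $\rho\ge\bar\rho+\frac12$, so $P-\bar P\ge a2^{-\gamma}$. Therefore
\[
\nu\ln\frac{\rho(t_2)}{\hat\rho}\le C\varepsilon_0^{1/28}(1+t_2-t_1)-a2^{-\gamma}(t_2-t_1)\le\nu\ln\frac32,
\]
provided that $C\varepsilon_0^{1/28}\le\min\{a2^{-\gamma},\nu\ln\frac32\}$.
\end{proof}

\subsection{Higher-order estimates}

The constants $C_T$ and $C_{\tau,T}$ below may also depend on $q$ and on upper bounds for $T$ and $\|\nabla\rho_0\|_q$. They do not depend on $\min\rho_0$ or on higher norms of $u_0$ and $d_0$.

\begin{lemma}\label{high}
Under \eqref{data} and \eqref{boot}, for $0<\tau<T$,
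\begin{align}
&\sup_{0<t<T}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2\big)\notag\\
&\quad+\int_0^T\big(\|u\|_{W^{2,q}}+\|(\rho u)_t\|_2^2+\sigma\|w\|_{H^1}^2+\|d\|_{H^3}^2+\|d_t\|_{H^1}^2\big)dt\le C_T,\label{H1}\\
&\sup_{\tau<t<T}\big(\|u\|_{H^2}+\|\sqrt\rho\,u_t\|_2+\|d\|_{H^3}\big)\notag\\
&\quad+\int_\tau^T\big(\|u\|_{W^{2,q}}^2+\|u_t\|_{H^1}^2+\|(\rho w)_t\|_{V'}^2+\|d\|_{H^4}^2+\|d_t\|_{H^2}^2\big)dt\le C_{\tau,T}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Let $y=\ln(e+\|\nabla\rho\|_q)$. By \eqref{split} and Lemma \ref{ell}(ii), (iv),
\begin{equation}\label{lip}
\|\nabla u\|_\infty\le C_T(\|f\|_q+y),\qquad
\|u\|_{W^{2,p}}\le C_T(\|f\|_p+\|\nabla\rho\|_p)\quad(p=2,q).
\end{equation}
Lemma \ref{transport} now gives $y'\le C_T(\|f\|_q+y)$, so $y\le C_T$ by \eqref{sec}. Then $\|\rho_t\|_2\le C_T$ by \eqref{mass}. From \eqref{point}, \eqref{lip} and Lemma \ref{major} we get
\[
\|u\|_{H^2}+\|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2+\|d\|_{H^3}+\|d_t\|_{H^1}\le C_TZ^{1/2}.
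\]
In particular $h$ is bounded in the algebra $H^2$ on $[\tau,T]$. The identity $u_t=w-b-u\cdot\nabla u$ and Lemma \ref{ell}(iii) give
\begin{gather*}
\|u_t\|_{H^1}\le\|w\|_{H^1}+C\|u\|_{H^2}^2,\\
\|d_t\|_{H^2}+\|d\|_{H^4}\le C\big(1+\|\Delta d_t\|_2+\|h\|_{H^2}\big).
\end{gather*}
Together with \eqref{dual}, \eqref{lip} and Lemmas \ref{first} and \ref{second}, these bounds prove \eqref{H1} and \eqref{H2}.
\end{proof}

The last lemma will be used both to continue regular solutions and to study their limit.

\begin{lemma}\label{cont}
Let $(\rho,u,d)$, with $\rho\ge0$, be any solution of \eqref{mass}--\eqref{dir} and \eqref{bc} on $(0,T)$ for which the left sides of \eqref{H1} and \eqref{H2} are finite for every $\tau>0$. Then
\[
(\rho,P,\rho u,d)\in C([0,T];W^{1,q}\times W^{1,q}\times L^2\times H^2),\qquad (u,\nabla d)\in C((0,T];H^2).
\]
\end{lemma}

\begin{proof}
The claim for $\rho$ is Lemma \ref{transport}, and it passes to $P$ because $P\in C^1[0,\infty)$. The claim for $\rho u$ is immediate, and those for $d$ follow from \eqref{LM}. Since $\rho w\in L^2(\tau,T;V)\cap H^1(\tau,T;V')$, we also have $\rho w\in C([\tau,T];L^2)$. As $u\in C([\tau,T];H^1)$, it follows that
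\[
\mathcal Lu=\rho w-\rho b+\Delta d\cdot\nabla d+\nabla P\in C([\tau,T];L^2).
\]
Lemma \ref{ell}(ii) gives $u\in C([\tau,T];H^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm}]
1. \emph{Choice of the initial velocity and of $\varepsilon$.} Neither \eqref{ic} nor $E_0$ depends on the values of $u_0$ in the vacuum. We choose these values so that $d_t$ will be continuous at $t=0$. Let $\Pi_0$ be the tensor $\Pi$ formed from $(\rho_0,d_0)$. By \eqref{coer}, $J(\cdot\,;\Pi_0)$ has a unique minimizer $u_*$ on the closed affine space
\[
V_*\triangleq\{v\in V:\rho_0v=\rho_0u_0\}.
\]
We have $J(u_*;\Pi_0)\le J(u_0;\Pi_0)$ and $\|\Pi_0\|_2\le C(\Omega)(P(\hat\rho)+M_2)$. Hence $\|\nabla u_*\|_2^2+\|\Delta d_0\|_2^2\le N-1$ for some $N$ depending only on $\mu,\lambda,\gamma,a,\hat\rho,\Omega,M_1,M_2$. Take $\varepsilon_0$ from Proposition \ref{prop} for this $N$, and set $\varepsilon=\varepsilon_0/2$.

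\smallskip
2. \emph{Global approximate solutions.} Let $\rho_0^k=\max\{\rho_0,1/k\}$, so that $|\nabla\rho_0^k|\le|\nabla\rho_0|$. Choose smooth fields $u_0^k\to u_*$ in $H^1$ that satisfy both slip conditions. Let $d_0^k=e^{\Delta/k}d_0/|e^{\Delta/k}d_0|$, where $e^{t\Delta}$ is the Neumann heat semigroup. We have $e^{\Delta/k}d_0\to d_0$ in $H^2$, hence uniformly. So for large $k$ the map $d_0^k$ is smooth and satisfies the Neumann condition, and $d_0^k\to d_0$ in $H^2$. The energies $E_0^k$, formed with the mean of $\rho_0^k$, tend to $E_0$. Thus, for large $k$, these data satisfy \eqref{data} and $E_0^k\le\varepsilon_0$.

Lemma \ref{local} gives a regular solution $(\rho^k,u^k,d^k)$ on a maximal interval $[0,T_k)$. Since $\|\rho^k\|_\infty$ and $Y$ are continuous in time, Proposition \ref{prop} shows that \eqref{boot} holds on all of $[0,T_k)$. Suppose that $T_k<\infty$. By Lemmas \ref{high} and \ref{cont}, the solution extends continuously to $t=T_k$ in $W^{1,q}\times H^2\times H^3$. Its density remains positive, because $\divv u^k\in L^1(0,T_k;L^\infty)$. Lemma \ref{local} then continues it beyond $T_k$, a contradiction. Hence $T_k=\infty$.

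\smallskip
3. \emph{Passage to the limit.} The bounds \eqref{boot}, \eqref{H1} and \eqref{H2} are uniform in $k$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence satisfies, for all $0<\tau<T<\infty$,
\[
(\rho^k,d^k)\to(\rho,d)\ \text{ in }C(\overline\Omega\times[0,T]),\qquad
(u^k,\nabla d^k)\to(u,\nabla d)\ \text{ in }C([\tau,T];H^1).
\]
The other quantities in \eqref{H1} and \eqref{H2} converge weakly on $[\tau,T]$. So the limit solves \eqref{mass}--\eqref{dir} and \eqref{bc}, with $|d|=1$ and $0\le\rho\le2\hat\rho$, and it inherits \eqref{boot}, \eqref{H1} and \eqref{H2}. By \eqref{H1}, $\|\rho^ku^k(t)-\rho_0^ku_0^k\|_2\le C_Tt^{1/2}$, and \eqref{trace} follows. Lemma \ref{cont} now gives all of \eqref{class} except the continuity of $d_t$ at $t=0$.

For that, let $k\to\infty$ in the inequality $\Phi^k(t)\le\Phi^k(0)+Ct$ of Lemma \ref{first}:
\[
J(u(t);\Pi(t))+\tfrac12\|\Delta d(t)\|_2^2\le J(u_*;\Pi_0)+\tfrac12\|\Delta d_0\|_2^2+Ct\qquad(t>0).
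\]
By Lemma \ref{cont}, $\Pi(t)\to\Pi_0$ and $\Delta d(t)\to\Delta d_0$ in $L^2$ as $t\to0$. Hence any weak $H^1$ limit point $v$ of $u(t)$ satisfies $J(v;\Pi_0)\le J(u_*;\Pi_0)$. It lies in $V_*$ by \eqref{trace}, so $v=u_*$. Thus $u(t)\to u_*$ in $L^3$. Since $d\in C([0,T];H^2)$, equation \eqref{dir} gives $d_t\in C([0,T];L^2)$.

\smallskip
4. \emph{Uniqueness.} Let $(\tilde\rho,\tilde u,\tilde d)$ be another strong solution on $[0,T]$ with the same data. Put
\[
r=\tilde\rho-\rho,\qquad z=\tilde u-u,\qquad \zeta=\tilde d-d,\qquad B(t)=\int_0^t\|z\|_{H^1}^2\,ds.
\]
Constants may now depend on $T$ and on both solutions. We have $r_t+\divv(ru)=-\divv(\tilde\rho z)$ and $\|\divv(\tilde\rho z)\|_2\le C\|z\|_{H^1}$. Since $\nabla u\in L^1(0,T;L^\infty)$ and $r(0)=0$, the $L^2$ estimate for this equation gives
\begin{equation}\label{r}
\|r(t)\|_2^2\le C\Big(\int_0^t\|z\|_{H^1}\,ds\Big)^2\le CtB(t).
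\end{equation}
The other two differences satisfy
\[
\tilde\rho(z_t+\tilde u\cdot\nabla z)-\divv(\A\nabla z-\tilde\Pi+\Pi)=-r\dot u-\tilde\rho z\cdot\nabla u,\qquad
\zeta_t-\Delta\zeta=\tilde h-h.
\]
By \eqref{trace}, both velocities and both director gradients are bounded in $L^6$. Therefore
\[
\|\tilde\Pi-\Pi\|_2\le C(\|r\|_2+\|\nabla\zeta\|_3),\qquad
\|\tilde h-h\|_2\le C(\|\zeta\|_6+\|\nabla\zeta\|_3+\|z\|_3).
\]
Test the first equation with $z$, as in \eqref{weak}, and the second with $\zeta-\Delta\zeta$. For $t>0$ we obtain
\begin{align*}
\frac d{dt}\|\sqrt{\tilde\rho}\,z\|_2^2+c\|z\|_{H^1}^2
&\le C\big(\|\nabla u\|_\infty\|\sqrt{\tilde\rho}\,z\|_2^2+(1+\|\dot u\|_3^2)\|r\|_2^2+\|\nabla\zeta\|_3^2\big),\\
\frac d{dt}\|\zeta\|_{H^1}^2+c\|\zeta\|_{H^2}^2
&\le C\big(\|\zeta\|_{H^1}^2+\|\nabla\zeta\|_3^2+\|z\|_{H^1}^2\big).
\end{align*}
Let $X=\|\sqrt{\tilde\rho}\,z\|_2^2+\kappa\|\zeta\|_{H^1}^2+\kappa B$ with $\kappa>0$ small. By \eqref{r}, the bound $\|\nabla\zeta\|_3^2\le C\|\zeta\|_{H^1}\|\zeta\|_{H^2}$ and Young's inequality,
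\[
X'\le C\big(1+\|\nabla u\|_\infty+t\|\dot u\|_3^2\big)X.
\]
The coefficient is integrable on $(0,T)$ by \eqref{H1}, since $\|\dot u\|_3\le C(1+\|w\|_{H^1})$. Moreover $X(t)\to0$ as $t\to0$, by \eqref{trace} and the identity $\int\tilde\rho|z|^2=\int(\tilde\rho\tilde u-\rho u-ru)\cdot z$. Gronwall's inequality gives $X\equiv0$. Hence $z=0$ and $\zeta=0$, and $r=0$ by \eqref{r}.
\end{proof}

\begin{remark}\label{misprint}
In the second line of \eqref{class}, $W^{1,q}$ cannot be replaced by $W^{2,q}$. Take $u_0=0$, $d_0$ constant, and $\rho_0\in W^{1,q}\setminus H^2$ uniformly close to $1$. Then $d$ is constant. By Lemma \ref{local} and uniqueness, the solution is regular on some $[0,T]$, so $\dot u\in L^2(0,T;H^1)$. Suppose that $\nabla u\in L^2(\tau,T;W^{2,q})$ for all $\tau>0$. From $\nabla P=\mathcal Lu-\rho\dot u$ we get $\rho(t)\in H^2$ for almost every $t>0$, and then for every $t>0$ by transport. The $H^2$ estimate for \eqref{mass} and Lemma \ref{ell}(ii) give
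\[
\Big|\frac d{dt}\|\rho\|_{H^2}\Big|\le C\big(\|u\|_{W^{2,q}}\|\rho\|_{H^2}+\|u\|_{H^3}\big)
\le C\big(1+\|u\|_{W^{2,q}}\big)\|\rho\|_{H^2}+C\|\dot u\|_{H^1}.
\]
By Gronwall's inequality backward in time, $\|\rho(t)\|_{H^2}$ stays bounded as $t\to0$. This forces $\rho_0\in H^2$, a contradiction.
\end{remark}

\end{document}
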